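\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Non-lacunary elliptic maximal operators]{Non-lacunary elliptic maximal operators on the Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the maximal operator over horizontal axis-parallel ellipsoids in $\bH^n$ whose $2n$ semi-axes range independently over $(0,\infty)$. For every $n\ge2$ we prove that it is bounded on $L^p$ when $p>\frac{2n-1}{2n-3}$. On $\bH^1$ we prove a local smoothing estimate of the optimal order for $p\ge12$, which gives the maximal inequality up to an arbitrarily small loss. We also show that the operator is unbounded on $L^p(\bH^1)$ for $p<10/3$, although its planar counterpart is bounded for all $p>3$.
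\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

The $L^p$ range of the spherical maximal function with one dilation parameter is now known on every Heisenberg group. With several parameters, the bounds known to us require lacunary dilations. Kim and Oh \cite{KO} proved that the maximal operator over the horizontal ellipses in $\bH^1$ with semi-axes $2^{k_1},2^{k_2}$ is bounded on $L^p$ for $p>1$. In this paper we study what happens when lacunarity is dropped in all the parameters.

Let $d=2n$. We identify $\bH^n$ with $\bR^d\times\bR$, with the group law
\[
(x,z)\cdot(y,\zeta)=(x+y,\,z+\zeta+x^TJy),\qquad x^TJy=\sum_{i=1}^n(x_{2i-1}y_{2i}-x_{2i}y_{2i-1}).
\]
For $t\in(0,\infty)^d$ write $tu=(t_1u_1,\dots,t_du_d)$. Let $d\sigma$ be the normalized measure on $S^{d-1}$. For $f\in\mathcal S(\bH^n)$ and $\bx=(x,z)$, define
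\[
E_tf(\bx)=\int_{S^{d-1}}f(\bx\cdot(tu,0))\,d\sigma(u),\qquad
\cM f(\bx)=\sup_{t\in(0,\infty)^d}|E_tf(\bx)|.
\]

We first state two obstructions. The planar analogue of $\cM$ is bounded for $p>3$, so the first of them is caused by the group law.

\begin{theorem}\label{t:neg}
The operator $\cM$ is unbounded on $L^p(\bH^1)$ for $p<10/3$. For $n\ge2$ it is unbounded on $L^p(\bH^n)$ for $p<\frac{2n+1}{2n-1}$.
\end{theorem}

\begin{theorem}\label{t:high}
Let $n\ge2$. Then $\cM$ is bounded on $L^p(\bH^n)$ for $\frac{2n-1}{2n-3}<p\le\infty$.
\end{theorem}

On $\bH^1$ we regard $E_tf(\bx)$ as a function $Ef$ of the five variables $(\bx,t)$. The Sobolev embedding asks for more than $2/p$ derivatives to control the supremum in $t$. We show that $2/p$ is exactly the limit of the available smoothing.

\begin{theorem}\label{t:ls}
Let $12\le p<\infty$ and $0<\alpha<2/p$. For every box $\Omega$ with compact closure in $\bH^1\times(0,\infty)^2$,
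\begin{equation}\label{e:ls}
\|Ef\|_{W^{\alpha,p}(\Omega)}\le C\|f\|_{L^p(\bH^1)}.
\end{equation}
This estimate is false for $\alpha>2/p$.
\end{theorem}

For $0<\delta\le1/4$ consider the maximal operator over thin elliptic annuli in the horizontal plane,
\[
\cM_\delta f(\bx)=\sup_{t_1,t_2>0}\frac1\delta\int_{||u|^2-1|\le\delta}|f(\bx\cdot(tu,0))|\,du .
\]
Comparison with the strong maximal function bounds its $L^p$ norm only by about $\delta^{-1/p}$.

\begin{theorem}\label{t:one}
Let $12\le p<\infty$.
\begin{enumerate}
\item For every $\ep>0$, $\|\cM_\delta f\|_{L^p(\bH^1)}\le C_{p,\ep}\,\delta^{-\ep}\|f\|_{L^p(\bH^1)}$.
\item For every $a>0$, the following operator is bounded on $L^p(\bH^1)$:
\[
f\longmapsto\sup_{t_1,t_2>0}\int_{|u|<1}|f(\bx\cdot(tu,0))|\,(1-|u|^2)^{a-1}du .
\]
\item Suppose that $Y\subset\bH^1$ contains an ellipse $\bx\cdot(t(\bx)S^1,0)$ for every $\bx$ in a set of positive measure. Then $Y$ has Euclidean Hausdorff dimension $3$.
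\end{enumerate}
\end{theorem}

\begin{remark}
Two questions are left open. We do not remove the loss $\delta^{-\ep}$, so we do not prove that $\cM$ itself is bounded on $L^p(\bH^1)$ for a finite $p$. For $n\ge2$, Theorems \ref{t:neg} and \ref{t:high} locate the critical exponent only between $\frac{2n+1}{2n-1}$ and $\frac{2n-1}{2n-3}$.
\end{remark}

\subsection*{Historical remark}
The Euclidean spherical maximal theorem is due to Stein \cite{St} and, in the plane, to Bourgain \cite{Bo}. Maximal functions over ellipses were studied by Erdo\u{g}an \cite{Er}. Lee, Lee and Oh \cite{LLO} bounded the two-parameter planar operator for $p>4$. Chang, Chen, Guo, Shen, Yang and Zahl \cite{CCG} reached the sharp range $p>3$, using a geometric estimate of Pramanik, Yang and Zahl \cite{PYZ}. For ellipsoids in $\bR^d$, $d\ge3$, see \cite{LLO2,HZ}.

On $\bH^n$, $n\ge2$, the one-parameter operator was introduced by Nevo and Thangavelu \cite{NeT}. Its sharp range was found by M\"uller and Seeger \cite{MS} and by Narayanan and Thangavelu \cite{NaT}. The case $n=1$ was treated for radial functions in \cite{BGHS}, and was recently settled by Li, Song, Wang and Wang \cite{LSWW}. The multiparameter results closest to ours are Christ's strong maximal theorem on nilpotent groups \cite{Ch} and the lacunary theorem of \cite{KO}.

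\subsection*{This paper}
Section \ref{s:lp} reduces the supremum to a single dyadic box of parameters. As in \cite{KO}, it uses the group Fourier transform and Littlewood--Paley projections along the horizontal vector fields. The inclusion--exclusion there is in the spirit of Ricci and Stein \cite{RS}. Section \ref{s:str} derives Theorems \ref{t:high} and \ref{t:one} from local estimates.

For $n\ge3$ the local estimate is proved in Section \ref{s:three}, by a $TT^*$ argument for maximal quadratic modulations of the kind used by Stein and Wainger \cite{SW}. For $n=2$ it is deduced from the planar theorem in Section \ref{s:two}.

Section \ref{s:ls} proves \eqref{e:ls}. The iteration of decoupling follows Pramanik and Seeger \cite{PS}, and we apply it to curves written as graphs, as \cite{CCG} does in the plane. In codimension two, each point of a curve has a conormal direction in which the cinematic curvature vanishes. We decompose according to the distance from that direction, as is done for degenerate frequencies in \cite{BGHS2}. The main geometric fact is that for horizontal ellipses this degeneracy is always exactly cubic. Decoupling for the twisted cubic then pays for the loss of curvature. The counterexamples are in Section \ref{s:neg}.

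\subsection*{Notation}
We write $A\lesssim B$ if $A\le CB$, and $A\approx B$ if also $B\lesssim A$. Constants may depend on $n$, $p$, $\ep$ and fixed cutoff functions. The operator norm on $L^p$ is $\|\cdot\|_{p\to p}$. For $k\in\bZ^d$ we put $2^k=(2^{k_1},\dots,2^{k_d})$. A pair of indices $\{2i-1,2i\}$ is called a \emph{block}.

\section{Group Fourier transform and Littlewood--Paley theory}\label{s:lp}

For $\kappa\in C_c^\infty([-2,2]^d)$ and $k\in\bZ^d$, set
\[
T^\kappa_tf(\bx)=\int f(\bx\cdot(tu,0))\kappa(u)\,du,\qquad
M^\kappa_kf=\sup_{r\in[1,2]^d}|T^\kappa_{2^kr}f|,\qquad M^\kappa f=\sup_kM_k^\kappa f .
\]

\begin{proposition}\label{p:glob}
There is $N=N(d)$ with the following property. If $2\le p<\infty$ and $\|M^\kappa_k\|_{p\to p}\le B$ for all $k\in\bZ^d$, then
\[
\|M^\kappa\|_{p\to p}\lesssim B\log^d\big(2+\|\kappa\|_{C^N}/B\big).
\]
\end{proposition}

Let $X_1,\dots,X_d$ be the horizontal left-invariant vector fields, so that $f(\bx\cdot(u,0))=e^{\sum u_jX_j}f(\bx)$. Fields from different blocks commute, and $[X_{2i-1},X_{2i}]=2\partial_z$. Fix $\phi\in C_c^\infty([-1,1])$ with $\phi\ge0$ and $\int\phi=1$. Fix a real $\varphi\in C_c^\infty(\bR\setminus\{0\})$ with $\sum_m\varphi(2^{-m}\xi)^2=1$ for $\xi\ne0$. Given $k$, put
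\[
V_j=2^{k_j}X_j,\qquad \Phi_j=\int e^{vV_j}\phi(v)\,dv,\qquad P_{j,m}=\varphi(-i2^{-m}V_j).
\]
For the block $\{1,2\}$ define $D^\emptyset=I$, $D^{\{j\}}=e^{u_jV_j}-\Phi_j$ and
\[
D^{\{1,2\}}=e^{u_1V_1+u_2V_2}-\Phi_1e^{u_2V_2}-\Phi_2e^{u_1V_1}+\Phi_2\Phi_1 .
\]
These operators depend on $u$, and
\begin{equation}\label{e:incl}
e^{u_1V_1+u_2V_2}=D^{\{1,2\}}+\Phi_1D^{\{2\}}+\Phi_2D^{\{1\}}+\Phi_1\Phi_2 .
\end{equation}
We make the same definitions for the other blocks.

\begin{lemma}\label{l:block}
Let $h\in C_c^\infty([-5,5]^2)$ and $D=\int D^{\{1,2\}}h(u)\,du$. Uniformly in $k$,
\[
\|DP_{1,m_1}P_{2,m_2}\|_{2\to2}\lesssim\|h\|_{C^1}2^{-(|m_1|+|m_2|)/24}.
\]
\end{lemma}

\begin{proof}
Assume $\|h\|_{C^1}=1$ and write $P_j=P_{j,m_j}$. Take the Fourier transform in $z$ and apply the Stone--von Neumann theorem. It then suffices to treat $V_1=i\xi$, $V_2=-\hbar\,d/d\xi$ on $L^2(\bR)$, uniformly in $\hbar\neq0$. Each of the four terms of $D$ now has the form
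\[
g\longmapsto\iint e^{iu_1(\xi-\theta\hbar u_2)}g(\xi-\hbar u_2)\,\tilde h(u)\,du,\qquad \theta\in\{0,\tfrac12,1\},
\]
with $\tilde h$ supported in $[-5,5]^2$ and bounded in $C^1$. Computing Hilbert--Schmidt norms gives
\[
\|D\|\lesssim|\hbar|^{-1/2},\qquad \|DP_1\|\lesssim(2^{m_1}/|\hbar|)^{1/2},\qquad \|P_1P_2\|\lesssim(2^{m_1+m_2}/|\hbar|)^{1/2}.
\]
Integration by parts in $u_j$ gives $\|DV_j\|\lesssim1+|\hbar|$. Up to an error of norm $O(|\hbar|)$, the operator $D^{\{1,2\}}$ equals both $D^{\{1\}}D^{\{2\}}$ and $D^{\{2\}}D^{\{1\}}$. Hence $\|Dg\|_2\lesssim\|V_jg\|_2+|\hbar|\|g\|_2$ for $j=1,2$.

For $m\in\bZ$ put
\[
\beta(m)=\begin{cases}\min\{2^m+|\hbar|,\ (2^m/|\hbar|)^{1/2}\},& m\le0,\\
\min\{2^{-m}(1+|\hbar|),\ |\hbar|^{-1/2}\},&m>0.\end{cases}
\]
Then $\beta(m)\lesssim2^{-|m|/3}$, and the bounds above show that $\|DP_1\|\lesssim\beta(m_1)$. Since $\|[P_1,V_2]\|\lesssim2^{-m_1}|\hbar|$, we also have
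\[
\|V_2P_1P_2\|\lesssim2^{m_2}+2^{-m_1}|\hbar|,\qquad \|DP_1V_2\|\lesssim2^{|m_1|}(1+|\hbar|).
\]
It follows that $\|DP_1P_2\|\lesssim2^{|m_1|}\beta(m_2)$. Take the geometric mean of the two estimates, with weights $7/8$ and $1/8$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:glob}]
Let $\kappa_r(u)=(r_1\cdots r_d)^{-1}\kappa(u_1/r_1,\dots,u_d/r_d)$. For $S\subset\{1,\dots,d\}$, let $D^S$ be the product over the blocks $b$ of the operators $D^{S\cap b}$. Put
\[
R^S_kf=\sup_{r\in[1,2]^d}\Big|\int D^Sf\,\kappa_r(u)\,du\Big| .
\]
This depends only on $k_S=(k_j)_{j\in S}$. Multiply \eqref{e:incl} over the blocks, and dominate each $\Phi_j$ with $j\notin S$ by the Hardy--Littlewood maximal operator along $X_j$. We obtain
\[
\|M^\kappa f\|_p\lesssim\sum_S\big\|\sup_{k_S}R^S_kf\big\|_p .
\]

When $D^S$ is expanded, each term of $\int D^Sf\,\kappa_r\,du$ is a product of some $\Phi_j$ applied to an average $T^\kappa_tf$ in which some $t_j$ are zero. Such an average is a pointwise limit of $T^\kappa_{2^kr}f$ as the corresponding $k_j\to-\infty$. By Fatou's lemma,
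\begin{equation}\label{e:B}
\|R_k^S\|_{p\to p}\lesssim B .
\end{equation}

For $m\in\bZ^S$, let $\Pi_{m,k}$ be the product of the $P_{j,m_j}$, $j\in S$, in increasing order of $j$. Let $\Pi^*_{m,k}$ be the product in the reverse order. Iterating the one-dimensional reproducing formula and Littlewood--Paley inequality gives, for $p\ge2$,
\[
f=\sum_m\Pi_{m,k}\Pi_{m,k}^*f,\qquad \sum_{k_S}\|\Pi^*_{m,k}f\|_p^p\lesssim\|f\|_p^p .
\]
Consequently
\begin{equation}\label{e:sum}
\big\|\sup_{k_S}R^S_kf\big\|_p\lesssim\sum_m\sup_k\|R^S_k\Pi_{m,k}\|_{p\to p}\|f\|_p .
\end{equation}

Choose $\chi\in C_c^\infty((-5,5))$ equal to $1$ on $[-4,4]$, and expand
\[
\kappa_r(u)=\sum_{\nu\in\bZ^d}c_\nu(r)\prod_j\chi(u_j)e^{i\pi\nu_ju_j/5},\qquad \sup_r|c_\nu(r)|\lesssim\|\kappa\|_{C^N}(1+|\nu|)^{-N}.
\]
For each $\nu$ the resulting operator factors over the blocks. A block contained in $S$ is estimated by Lemma \ref{l:block}. A block meeting $S$ in one index $j$ gives a multiplier in $V_j$ of size $O((1+|\nu|)\min\{|\xi|,|\xi|^{-1}\})$, and so contributes $(1+|\nu|)2^{-|m_j|}$. For $N$ large we can sum in $\nu$. Interpolation with the trivial $L^\infty$ bound then gives
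\[
\|R^S_k\Pi_{m,k}\|_{p\to p}\lesssim\|\kappa\|_{C^N}2^{-c|m|},\qquad c=c(p)>0 .
\]
Insert the smaller of this bound and \eqref{e:B} into \eqref{e:sum}.
\end{proof}

\section{Structure of the proofs of Theorems \ref{t:high} and \ref{t:one}}\label{s:str}

Choose $\psi\in C_c^\infty((-\frac18,\frac18))$ with $\int\psi=1$ and $\int s^j\psi(s)\,ds=0$ for $1\le j\le d$. Put
\[
\Psi_0=\psi,\qquad \Psi_\ell(s)=2^\ell\psi(2^\ell s)-2^{\ell-1}\psi(2^{\ell-1}s)\quad(\ell\ge1),\qquad \kappa_\ell(u)=\Psi_\ell(|u|^2-1).
\]
Then $d\sigma=c_d\sum_\ell\kappa_\ell(u)\,du$ weakly, so $\cM f\lesssim\sum_\ell M^{\kappa_\ell}f$.

Christ's theorem \cite{Ch} says that the supremum of the averages of $|f|$ over $\bx\cdot Q$ is bounded on $L^p(\bH^n)$ for $p>1$, where $Q\subset\bR^{d+1}$ runs over all centered axis-parallel boxes. Letting the last side of $Q$ tend to zero, we get
\begin{equation}\label{e:christ}
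\|M^{\kappa_\ell}\|_{p\to p}\lesssim2^\ell\qquad(1<p\le\infty).
\end{equation}
Clearly also $\|M^{\kappa_\ell}\|_{\infty\to\infty}\lesssim1$. The next two estimates hold uniformly in $k\in\bZ^d$ and $\ell\ge1$.

\begin{proposition}\label{p:three}
For $n\ge3$, $\|M_k^{\kappa_\ell}\|_{2\to2}\lesssim2^{-\ell(d-5)/4}$.
\end{proposition}

\begin{proposition}\label{p:two}
For $n=2$ and $3<p<\infty$, there is $c>0$ such that $\|M_k^{\kappa_\ell}\|_{p\to p}\lesssim2^{-c\ell}$.
\end{proposition}

For $n\ge2$ the dilations $2^k$ need not be automorphisms. However, rescaling $x$ by $2^k$ and $z$ by $\max_i2^{k_{2i-1}+k_{2i}}$ turns $M^\kappa_k$ into $M^\kappa_0$ on the group with
\begin{equation}\label{e:J}
x^TJy=\sum_{i=1}^n\epsilon_i(x_{2i-1}y_{2i}-x_{2i}y_{2i-1}),\qquad 0<\epsilon_i\le1 ,
\end{equation}
where $\epsilon_1=1$ after a permutation of the blocks. We shall prove both propositions for $k=0$, uniformly over these groups.

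\begin{proof}[Proof of Theorem \ref{t:high}]
Since $\|\kappa_\ell\|_{C^N}\lesssim2^{(N+1)\ell}$, Proposition \ref{p:glob} shows that the two estimates hold for $M^{\kappa_\ell}$ with an extra factor $\ell^d$. For $n=2$ we can sum in $\ell$ at once. For $n\ge3$, interpolate with \eqref{e:christ} at an exponent close to $1$, and with the $L^\infty$ bound. This gives geometric decay in $\ell$ whenever $0<\frac1p<\frac{d-3}{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:one}, assuming \eqref{e:ls}]
Let $\kappa(u)=\delta^{-1}\theta((|u|^2-1)/\delta)$, where $\theta\in C_c^\infty([-2,2])$ and $\theta\ge1_{[-1,1]}$. Then $\cM_\delta f\le M^\kappa|f|$. Let $Q\subset\bH^1$ be a fixed box, and set $F(\bx,t)=T^\kappa_tf(\bx)$ on $\Omega=Q\times[1,2]^2$.

In polar coordinates, $F$ is an integral of the functions $E_{rt}f(\bx)$, $r\approx1$, against a measure of bounded mass. So $\|F\|_{W^{\alpha,p}(\Omega)}\lesssim\|f\|_p$ for $\alpha<2/p$. Differentiating the kernel gives $\|\nabla_tF\|_{L^p(\Omega)}\lesssim\delta^{-1}\|f\|_p$. Choose $\alpha<2/p$ with $(1-\ep)\alpha+\ep>2/p$. The Sobolev inequality in $t$ gives
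\[
\sup_t|F(\bx,t)|\lesssim\|F(\bx,\cdot)\|_{W^{\alpha,p}}^{1-\ep}\|F(\bx,\cdot)\|_{W^{1,p}}^{\ep},
\]
and hence $\|M_0^\kappa f\|_{L^p(Q)}\lesssim\delta^{-\ep}\|f\|_p$. Only the values of $f$ on a bounded set enter here. Summing over the left translates of $Q$ by a lattice gives $\|M_0^\kappa\|_{p\to p}\lesssim\delta^{-\ep}$. On $\bH^1$ the maps $(x,z)\mapsto(tx,t_1t_2z)$ are automorphisms, so every $M_k^\kappa$ has the same norm. Proposition \ref{p:glob} now proves (1).

The operator in (2) is dominated by Christ's operator plus $C\sum_{j\ge2}2^{-ja}\cM_{2^{-j}}$. So (2) follows from (1).

For (3), pass to a bounded set $F$ of centers, of positive outer measure, on which $t(\bx)$ is bounded. Suppose $\dim Y<s<3$. For every $j_0$ we can cover $Y$ by families of $N_j\le2^{js}$ balls of radius $2^{-j}$, $j\ge j_0$. Let $Y_j$ be the union of the $j$th family, with the radii multiplied by a large constant. Then $\sum_j\cM_{2^{-j}}1_{Y_j}\gtrsim1$ on $F$. By (1), $|F|^{1/p}\lesssim\sum_{j\ge j_0}2^{\ep j}2^{j(s-3)/p}$. For small $\ep$ this tends to $0$ as $j_0\to\infty$, a contradiction.
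\end{proof}

\section{Proof of Proposition \ref{p:three}}\label{s:three}

We work on the group \eqref{e:J}. Let $\chi\in C_c^\infty([-4,4])$ be real and equal to $1$ on $[-3,3]$, and put $\chi_d(u)=\prod_j\chi(u_j)$ and $Q_b(u)=\sum_jb_ju_j^2$. Define
\[
S_\tau f(\bx)=\sup_b\Big|\int f(\bx\cdot(u,0))e^{i\tau Q_b(u)}\chi_d(u)\,du\Big|,
\]
where the supremum is over $b\in\{1\}\times[\frac14,4]^{d-1}$. It is important that $b_1$ is fixed.

\begin{lemma}\label{l:mod}
For $\tau\neq0$, $\|S_\tau\|_{2\to2}\lesssim|\tau|^{-(d-1)/4}$.
\end{lemma}

Given $t\in[1,2]^d$, take $b_j=t_1^2/t_j^2$. By Fourier inversion,
\[
\Psi_\ell\Big(\sum_j\frac{u_j^2}{t_j^2}-1\Big)=\chi_d(u)\,\frac{t_1^2}{2\pi}\int\widehat{\Psi_\ell}(t_1^2\tau)e^{i\tau(Q_b(u)-t_1^2)}\,d\tau .
\]
The moment conditions on $\psi$ therefore give
\[
M_0^{\kappa_\ell}f\lesssim\int\min\{|2^{-\ell}\tau|^d,|2^{-\ell}\tau|^{-d}\}\,S_\tau f\,d\tau .
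\]
By Lemma \ref{l:mod}, the right side has $L^2$ norm $\lesssim2^{\ell(1-(d-1)/4)}\|f\|_2$. This is Proposition \ref{p:three}.

\begin{proof}[Proof of Lemma \ref{l:mod}]
Linearize the supremum by a measurable function $b(\bx)$, and call the resulting operator $S$. Write $b=b(\bx)$, $b'=b(\bx')$, $\Delta=x-x'$ and $q=J^T\Delta$, so that
\[
q_{2i-1}=-\epsilon_i\Delta_{2i},\qquad q_{2i}=\epsilon_i\Delta_{2i-1}.
\]
The kernel of $SS^*$ is
\[
K(\bx,\bx')=\int\delta_0(z-z'+q\cdot x+q\cdot u)\,e^{i\tau(Q_b(u)-Q_{b'}(u+\Delta))}\chi_d(u)\chi_d(u+\Delta)\,du .
\]
Here the Dirac mass $\delta_0$ means that, off the null set $\Delta_2=0$, we substitute
\[
u_1=\Delta_2^{-1}\Big(z-z'+q\cdot x+\sum_{j\ge2}q_ju_j\Big)
\]
and divide by $|\Delta_2|$. The kernel vanishes unless $|\Delta|\lesssim1$ and $|z-z'+q\cdot x|\lesssim1$.

Since $b_1=b_1'$, the phase is affine in $u_1$. After the substitution it is therefore still a sum of functions of one variable. To separate the amplitude as well, write
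\[
\chi(u_1)\chi(u_1+\Delta_1)=\int A(\eta)e^{i\eta u_1}d\eta,\qquad |A(\eta)|\lesssim(1+\eta^2)^{-1}.
\]
For fixed $\eta$ the integral factors into the $d-1$ integrals
\[
\int e^{i\tau((b_j-b_j')u_j^2+L_ju_j)}\chi(u_j)\chi(u_j+\Delta_j)\,du_j,\qquad L_j=\mu q_j-2b_j'\Delta_j,\qquad \mu=\frac{\eta/\tau-2\Delta_1}{\Delta_2}.
\]
Each is $O(|\tau L_j|^{-1/2})$ by van der Corput's lemma. Use the first derivative if $|b_j-b_j'|\le|L_j|/20$, and the second derivative otherwise. Thus
\[
|K(\bx,\bx')|\lesssim|\tau|^{-(d-1)/2}\int|\Delta_2|^{-1}\prod_{j\ge2}|L_j|^{-1/2}\,\frac{d\eta}{1+\eta^2}.
\]

Fix $\bx'$, and hence $b'$, and integrate in $\bx$ for fixed $\eta$. The integral in $z$ contributes $O(1)$. Next fix $\Delta_1,\Delta_2$, and hence $\mu$. For $i\ge2$, the linear map $(\Delta_{2i-1},\Delta_{2i})\mapsto(L_{2i-1},L_{2i})$ has norm $O(1+|\mu\epsilon_i|)$ and determinant
\[
4b'_{2i-1}b'_{2i}+\mu^2\epsilon_i^2\approx(1+|\mu\epsilon_i|)^2 .
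\]
So the integral of $|L_{2i-1}L_{2i}|^{-1/2}$ over a bounded set is $O(1)$. It remains to integrate
\[
|\Delta_2|^{-1}|L_2|^{-1/2}=|\Delta_2|^{-1/2}\Big|2\Big(\Delta_1-\frac{\eta}{4\tau}\Big)^2+H\Big|^{-1/2},\qquad H=2b_2'\Delta_2^2-\frac{\eta^2}{8\tau^2}.
\]
The integral in $\Delta_1$ is $\lesssim|\Delta_2|^{-1/2}(1+\log_+|H|^{-1})$. By H\"older's inequality, this has a uniformly bounded integral over $|\Delta_2|\lesssim1$. We have shown that $\int|K(\bx,\bx')|\,d\bx\lesssim|\tau|^{-(d-1)/2}$. As $|K|$ is symmetric, Schur's test finishes the proof.
\end{proof}

\section{Proof of Proposition \ref{p:two}}\label{s:two}

For $F$ on $\bR^2$, let $A_tF(y)=\int_{S^1}F(y+tu)\,d\sigma(u)$, and let $M_{\bR^2}F$ be the supremum of $|A_tF|$ over $t$ in a fixed compact subset of $(0,\infty)^2$. We use two known facts.
\begin{itemize}
\item $M_{\bR^2}$ is bounded on $L^p(\bR^2)$ for $p>3$ \cite{CCG}.
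\item For some $p<\infty$ and $c>0$, $\|M_{\bR^2}F\|_p\lesssim2^{-cj}\|F\|_p$ whenever $j\ge0$ and $\widehat F$ is supported in $|\xi|\approx2^j$ \cite{LLO}.
\end{itemize}
By interpolation, the second holds for every $3<p<\infty$, with $c=c(p)>0$. Define
\[
N_\ell F(y)=\sup_{t\in[1,2]^2,\ \frac13\le\rho\le1}\Big|\int_{\bR^2}F(y+tu)\Psi_\ell(|u|^2-\rho)\,du\Big| .
\]
The integral equals $\pi\int\Psi_\ell(s-\rho)A_{\sqrt s\,t}F(y)\,ds$. The part of $F$ with frequencies above $2^{\ell/2}$ is handled by the second fact. For the remaining part $F_0$, the identity $\int\Psi_\ell=0$ gives $N_\ell F_0\lesssim2^{-\ell}M_{\bR^2}|\nabla F_0|$, and $\|\nabla F_0\|_p\lesssim2^{\ell/2}\|F\|_p$. Hence, with a smaller $c>0$,
\begin{equation}\label{e:planar}
\|N_\ell\|_{p\to p}\lesssim2^{-c\ell}\qquad(3<p<\infty).
\end{equation}

In $\bR^4$ write $u=u'+u''$, where $u'=(u_1,0,u_3,0)$ and $u''=(0,u_2,0,u_4)$. Choose a smooth $\eta$ with $\eta(s)=0$ for $s\ge\frac23$ and $\eta(s)+\eta(1-s)=1$. On the support of $\kappa_\ell$ we have $\eta(|u'|^2)+\eta(|u''|^2)=1+O(2^{-\ell})$. The error term gives a bounded kernel on a shell of width $O(2^{-\ell})$. Its local maximal operator has norm $O(1)$ on $L^1$ and $O(2^{-\ell})$ on $L^\infty$, so it is harmless. By symmetry it suffices to treat $\kappa=\eta(|u''|^2)\kappa_\ell$.

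For fixed $v''$, the set $G_{v''}=\{(v',-v''^TJv')\}$ is a subgroup isomorphic to $\bR^2$, because $J$ pairs the odd coordinates only with the even ones. Moreover
\[
\bx\cdot(v'+v'',0)=\bx\cdot(v'',0)\cdot(v',-v''^TJv').
\]
In $T_t^\kappa f$ put $v''=tu''$ and $\rho=1-|u''|^2$, and integrate first in $u'$. This gives
\[
M_0^\kappa f(\bx)\lesssim\int_{|v''|\le2}N_\ell^{v''}f(\bx\cdot(v'',0))\,dv'',
\]
where $N_\ell^{v''}$ is $N_\ell$ acting on the left cosets of $G_{v''}$. By Fubini's theorem, $N_\ell^{v''}$ obeys \eqref{e:planar} on the group. Minkowski's inequality proves the proposition. \qed

\section{Proof of Theorem \ref{t:ls}; local smoothing}\label{s:ls}

Write $w=(\bx,t)\in\bR^5$. After a partition of unity and a rotation of $\bR^3$, it suffices to prove \eqref{e:ls} for
\[
Af(w)=\int f(s,\gamma(w,s))\chi(w,s)\,ds .
\]
Here the arcs of the ellipses are written as graphs $y=\gamma(w,s)\in\bR^2$, and $\chi$ is smooth with small support. We may assume that $f$ is supported in a fixed ball and that $\|f\|_p=1$.

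\subsection{The geometry of the ellipses}
Let $\Gamma(w,s)=\partial_w\gamma(w,s)$, a linear map from $\bR^5$ to $\bR^2$. We usually suppress $w$, and denote $s$-derivatives by primes.

\begin{lemma}\label{l:geo}
\begin{enumerate}
\item The map $w\mapsto(\gamma,\gamma')$ has rank $4$. Let $v(s)$ span the kernel of its differential.
\item The vector $\omega(s)=\Gamma''(s)v(s)$ is nonzero. Normalize $v$ so that $|\omega|=1$, and let $c(s)$ be a unit vector orthogonal to $\omega(s)$.
\item $c(s)\cdot\Gamma(s)v(s_0)=\theta(s,s_0)(s-s_0)^3$, where $\theta$ is smooth and $\theta(s_0,s_0)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\dot w\in\bR^5$, the function $\Gamma(s)\dot w$ represents a variation of the curve as a section of its normal bundle. The three assertions concern orders of vanishing of such sections. They do not depend on the coordinates, the parametrization or the trivialization of that bundle. By left translations and the automorphisms $(x,z)\mapsto(tx,t_1t_2z)$, we may take $\bx=0$ and $t=(1,1)$.

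Parametrize this circle by the angle $s$. A variation $(\dot x,\dot z,\dot t)$ has radial and vertical components
\[
a(s)=\dot x_1\cos s+\dot x_2\sin s+\tau_0+\tau_1\cos2s,\qquad b(s)=\dot z+\dot x_1\sin s-\dot x_2\cos s,
\]
where $\tau_0=(\dot t_1+\dot t_2)/2$ and $\tau_1=(\dot t_1-\dot t_2)/2$. Put $h=s-s_0$, $S=\sin2s_0$ and $C=\cos2s_0$.

If $b$ has a double zero at $s_0$, then $b=m(1-\cos h)$ and $a=m\sin h+\tau_0+\tau_1\cos2s$ for some $m$. If $a$ also has a double zero, then $\tau_0=-C\tau_1$ and $m=2S\tau_1$. The kernel is therefore one-dimensional, which is (1). For $\tau_1=1$,
\[
a=-2Ch^2+Sh^3+O(h^4),\qquad b=Sh^2+O(h^4).
\]
Since $(-2C,S)\neq0$, we get (2), and $c(s)$ is proportional to $(\sin2s,2\cos2s)$. Finally
\[
a\sin2s+2b\cos2s=(S^2-4C^2-4S^2)h^3+O(h^4)=-(4-S^2)h^3+O(h^4),
\]
which proves (3).
\end{proof}

\subsection{Frequency decomposition}
Let $R\ge1$, let $m\in C_c^\infty(\bR^2\setminus\{0\})$, and put $f_R=m(D_y/R)f$. We shall prove that for $p\ge12$ and every $\ep>0$,
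\begin{equation}\label{e:piece}
\|Af_R\|_p\lesssim R^{-2/p+\ep}.
\end{equation}
The derivatives of $Af_R$ are sums of expressions of the same form, multiplied by at most $R$. So \eqref{e:piece} gives $\|\nabla_wAf_R\|_p\lesssim R^{1-2/p+\ep}$. Interpolating and summing over dyadic $R$ yields \eqref{e:ls}, the low frequencies being trivial.

Let $\ep$ be small and $R$ large, and let $K\approx R^\ep$ be a power of $2$. We may lose a fixed power of $K$, so we make two decompositions.

First we split $m$ into $O(K^{20})$ smooth pieces, and call the resulting function $f$ again. Its partial Fourier transform $\widehat f(s,\xi)$ is supported in $|\xi-\xi_0|\le K^{-10}R$, where $|\xi_0|\approx R$. Also $\|f\|_p+\|f\|_2\lesssim1$.

Second, we split the range of $\xi\cdot\omega(w,s)/R$ by a partition of unity with $O(K^{11})$ members. Each member $\beta$ is a bump function adapted to an interval of length $K^{-10}\rho$ with center $\rho'$. Here
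\[
R^{-1/4}\le\rho\le1,\qquad |\rho'|\lesssim\rho,\qquad\text{and}\quad |\rho'|\approx\rho\ \text{ unless }\rho=R^{-1/4}.
\]

Fix one $\beta$. For a dyadic interval $I$ and a dyadic length $\ell\le1$, put
\[
A_If(w)=\int_I\int e^{i\xi\cdot\gamma(w,s)}\chi(w,s)\,\beta\Big(\frac{\xi\cdot\omega(w,s)}R\Big)\widehat f(s,\xi)\,d\xi\,ds,\qquad
N(\ell)=\ell^{1-p}\sum_{|I|=\ell}\|A_If\|_p^p .
\]
It suffices to prove $N(1)\lesssim R^{-2+C\ep}$, with $C$ independent of $\ep$. We have
\begin{equation}\label{e:triv}
N(\ell)\le N(\ell')\lesssim1\qquad(\ell'\le\ell).
\end{equation}
The first inequality is H\"older's. For the second, Fourier inversion of $\beta$ shows that $A_If(w)$ is a constant times
\[
\int\widehat\beta(\lambda)\int_If\big(s,\gamma(w,s)+\lambda R^{-1}\omega(w,s)\big)\chi(w,s)\,ds\,d\lambda .
\]
Here $\|\widehat\beta\|_1\lesssim1$. For $|\lambda|\le R^{1/2}$ the maps $w\mapsto\gamma+\lambda R^{-1}\omega$ are uniformly submersions. The range $|\lambda|>R^{1/2}$ is negligible, by the decay of $\widehat\beta$ and Bernstein's inequality. Thus $\|A_If\|_p^p\lesssim|I|^{p-1}\int_I\|f(s,\cdot)\|_p^p\,ds$, and \eqref{e:triv} follows.

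\subsection{Three stages of decoupling}
We use the decoupling theorem for the moment curve \cite{BD,BDG} in the following form. Let $k\in\{1,2,3\}$ and $k(k+1)\le p<\infty$, and let $L:\bR^5\to\bR^k$ be linear and onto. Suppose that for $1\le i\le K$ the set $L(\operatorname{supp}\widehat{F_i})$ lies within $O(K^{-k})$ of the arc $\{(h,\dots,h^k):\frac{i-1}K\le h\le\frac iK\}$. Then
\begin{equation}\label{e:dec}
\Big\|\sum_iF_i\Big\|_p^p\lesssim K^{p-1-k(k+1)/2+\ep}\sum_i\|F_i\|_p^p .
\end{equation}
This follows from the usual $\ell^2$ statement in $\bR^k$ by H\"older's inequality and Fubini's theorem. For $k=1$ it is orthogonality.

\begin{lemma}\label{l:step}
Let $p\ge12$. The inequality
\[
N(\ell)\lesssim K^{-k(k+1)/2+\ep}N(\ell/K)+R^{-10}
\]
holds in each of the following cases:
\begin{align*}
k=3,&\qquad K^{20}\rho\le\ell\le K^{-20};\\
k=2,&\qquad K^{20}R^{-1/2}\rho^{-1}\le\ell\le K^{-20}\rho;\\
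k=1,&\qquad K^{20}R^{-1}\rho^{-1}\le\ell\le K^{-20}R^{-1/2}\rho^{-1}.
\end{align*}
\end{lemma}

Since $\rho\ge R^{-1/4}$, the scales $1\ge\rho\ge R^{-1/2}\rho^{-1}\ge R^{-1}\rho^{-1}$ are in decreasing order. Apply the lemma repeatedly in the three ranges, and use \eqref{e:triv} across the gaps and at the end. There are $O(1/\ep)$ steps, and we obtain
\[
N(1)\lesssim K^{C}\cdot\rho^6\cdot\big(R^{-1/2}\rho^{-2}\big)^3\cdot R^{-1/2}=K^CR^{-2}.
\]
If one of the ranges is empty, the corresponding factor is at least $K^{-C}$, so the bound still holds. This proves \eqref{e:piece}.

\begin{proof}[Proof of Lemma \ref{l:step}]
Put $\Lambda=R\ell^3$, $R\rho\ell^2$, $R\ell$ for $k=3,2,1$ respectively, and let $D=K^4/\Lambda$. From $\rho\ge R^{-1/4}$ and the range of $\ell$, we have in each case
\begin{equation}\label{e:D}
D\le K^{-10}\rho,\qquad R\ell^2D^2\le1,\qquad \ell\le K^{-20}.
\end{equation}

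\emph{Fourier localization.} Fix $I=[s_0,s_0+\ell)$. By Lemma \ref{l:geo}(1), we may use as coordinates for $w$ the four components of $(\gamma(w,s_0),\gamma'(w,s_0))$ and one of the original coordinates. This change is smooth uniformly in $s_0$, and it does not affect Lemma \ref{l:geo}. In the new coordinates, Taylor's formula shows that all $w$-derivatives of $\gamma(w,s)$ of order at least two are $O(\ell^2)$ for $s\in I$.

Take a partition of unity $\{\eta_B\}$ adapted to boundedly overlapping balls $B$ of radius $D$. Fix $B$, with center $w_B$. From now on $\Gamma,v,\omega,c,\theta$ are evaluated at $w_B$. By \eqref{e:D},
\[
\eta_B(w)e^{i\xi\cdot\gamma(w,s)}\chi(w,s)\beta\big(\xi\cdot\omega(w,s)/R\big)=e^{i\xi\cdot\Gamma(s)w}\,b_{s,\xi}(w),
\]
where $b_{s,\xi}$ is supported in $B$ and $|\partial^j_wb_{s,\xi}|\lesssim D^{-|j|}$ for every multi-index $j$. The function $b_{s,\xi}$ vanishes identically unless
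\begin{equation}\label{e:supp}
\xi\cdot\omega(s)=R\rho'+O(K^{-10}R\rho).
\end{equation}

Truncate the Fourier transform of $b_{s,\xi}$ smoothly to the ball of radius $K/D=K^{-3}\Lambda$. The error is $O(R^{-N})$ in $L^p$ for every $N$, and $\iint|\widehat f|\lesssim R$. Let $I'\subset I$ be a dyadic interval of length $\ell/K$. Up to an error $O(R^{-N})$, the function $\eta_BA_{I'}f$ therefore has Fourier support within $K^{-3}\Lambda$ of the set
\[
\{\Gamma(s)^T\xi:\ s\in I',\ |\xi-\xi_0|\le K^{-10}R,\ \eqref{e:supp}\text{ holds}\}.
\]

\emph{The moment curve.} Put $h=(s-s_0)/\ell$. We claim that there are independent bounded vectors $u_1,\dots,u_k\in\bR^5$ and numbers $\Lambda_j\ge\Lambda$ such that, on this set,
\begin{equation}\label{e:mom}
\xi\cdot\Gamma(s)u_j=\Lambda_j\big(h^j+O(K^{-10})\big),\qquad1\le j\le k .
\end{equation}

In all three cases choose $u_1$ with $\Gamma(s_0)u_1=0$ and $\Gamma'(s_0)u_1=R\xi_0/|\xi_0|^2$. This gives \eqref{e:mom} for $j=1$, with $\Lambda_1=R\ell$.

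If $k=2$, then $\rho>R^{-1/4}$, so $|\rho'|\approx\rho$. We have
\[
\Gamma(s)v(s_0)=\tfrac12\omega(s)(s-s_0)^2+O(\ell^3),\qquad \ell\le K^{-20}\rho .
\]
By \eqref{e:supp} we may take $u_2=2(\rho/\rho')v(s_0)$ and $\Lambda_2=R\rho\ell^2$.

If $k=3$, then $\rho\le K^{-20}\ell$, and \eqref{e:supp} gives $\xi=(\xi\cdot c(s))c(s)+O(R\rho)$. Moreover $\xi\cdot c(s)=r_0+O(K^{-10}R)$, where $r_0=\xi_0\cdot c(s_0)$. We may assume $|r_0|\approx R$, since otherwise the set is empty. Differentiating the identity $\Gamma v=0$ gives $\Gamma(s_0)v'(s_0)=0$. Hence
\[
|\Gamma(s)v(s_0)|\lesssim\ell^2,\qquad|\Gamma(s)v'(s_0)|\lesssim\ell .
\]
Let $\theta_0=\theta(s_0,s_0)$. Lemma \ref{l:geo}(3) and its derivative in $s_0$ now give
\[
\xi\cdot\Gamma(s)v(s_0)=r_0\theta_0\ell^3\big(h^3+O(K^{-10})\big),\qquad
\xi\cdot\Gamma(s)v'(s_0)=-3r_0\theta_0\ell^2\big(h^2+O(K^{-10})\big).
\]
So we take for $u_2,u_3$ suitable bounded multiples of $v'(s_0),v(s_0)$, with $\Lambda_j=R\ell^j$.

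The vectors are independent. Indeed $\Gamma'(s_0)$ annihilates $v(s_0)$, maps $u_1$ to a nonzero multiple of $\xi_0$, and maps $v'(s_0)$ to $-\omega(s_0)$. When $k=3$, the vector $\xi_0$ is not parallel to $\omega(s_0)$. This proves the claim.

\emph{Conclusion.} By \eqref{e:mom}, the map $L\zeta=(\zeta\cdot u_j/\Lambda_j)_{j\le k}$ sends the Fourier supports into $O(K^{-3})$-neighborhoods of the required arcs. Apply \eqref{e:dec}, sum over $B$, and return to the original coordinates. We get
\[
\|A_If\|_p^p\lesssim K^{p-1-k(k+1)/2+\ep}\sum_{I'\subset I}\|A_{I'}f\|_p^p+R^{-N}.
\]
Multiplying by $\ell^{1-p}$ and summing over $I$ proves the lemma.
\end{proof}

\subsection{Sharpness of the order}
Let $f$ be the indicator of $\{|y|\le10,\ |\zeta|\le\delta\}$, and let $t\in[1,2]^2$ and $|x|\le\delta/10$. Then $E_tf(x,z)=1$ for $|z|\le\delta/2$, and $E_tf(x,z)=0$ for $|z|\ge2\delta$. Hence $\|Ef\|_{W^{\alpha,p}}\gtrsim\delta^{3/p-\alpha}$ for $0<\alpha<1$, whereas $\|f\|_p\approx\delta^{1/p}$. Thus \eqref{e:ls} forces $\alpha\le2/p$. This completes the proof of Theorem \ref{t:ls}. \qed

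\section{Proof of Theorem \ref{t:neg}; unboundedness}\label{s:neg}

We test $\cM$ on indicator functions, which may be replaced by smooth majorants.

\subsection{The case $n\ge2$}
Here the Euclidean Knapp example suffices. Let $P\subset\bR^d$ be a box centered at $0$, of thickness $\delta$ in the direction $(1,\dots,1)$ and of width $\delta^{1/2}$ in the orthogonal directions. Let $f=1_{P\times[-C,C]}$ with $C$ large. For $x\in[1,2]^d$ put $t_j^2=x_j\sum_ix_i$. The ellipsoid $x+tS^{d-1}$ passes through $0$ with normal $(1,\dots,1)$. So $\cM f\gtrsim\delta^{(d-1)/2}$ on $[1,2]^d\times[-1,1]$, while $\|f\|_p^p\approx\delta^{(d+1)/2}$. Boundedness therefore requires $p\ge\frac{d+1}{d-1}$.

\subsection{The case $n=1$}
We construct a surface that has second order contact, up to a small error, with an unusually large set of ellipses. Let
\[
\Phi(y)=y_1+y_2+\tfrac12Q(y)+C_0y_1^3,
\]
where the quadratic form $Q$ and the constant $C_0$ are chosen below. Parametrize the centers by
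\[
x=(r+1,\ mr-1),\qquad z=\Phi(0,\eta)-x_1\eta,
\]
with $(m,r,\eta)$ near a point $(m_0,r_0,0)$. The Jacobian of $(m,r,\eta)\mapsto(x,z)$ at that point has modulus $r_0^2$.

The ellipses centered at $(x,z)$ lie in the plane $\zeta=z+x_1y_2-x_2y_1$. This plane meets the surface $\zeta=\Phi(y)$ above the point $y=(0,\eta)$. Suppose $mx_2/x_1<0$ at the base point. Then for each slope near $m_0$ there is an axis-parallel ellipse centered at $x$ that passes through $(0,\eta)$ with that slope. Write it locally as $y(s)=(s,y_2(s))$, and put
\[
G(s)=z+x_1y_2(s)-x_2s-\Phi(y(s)).
\]
We have $G(0)=0$. We choose the slope so that $G'(0)=0$, which gives $y_2'(0)=m+O(\eta)$. Everything depends smoothly on $(m,r,\eta)$.

For $\eta=0$, differentiating the equation of the ellipse twice gives $y_2''(0)=m(mx_1-x_2)/(x_1x_2)$. Hence
\[
G''(0)=H(m,r)-Q(1,m)+O(\eta),\qquad H(m,r)=\frac{m(m+1)}{mr+m-1-r^{-1}} .
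\]

Write $m=-\rho^2$ with $0<\rho<1$. The function $r\mapsto H(m,r)$ has a critical point at $r(m)=-1/\rho$, and there $mx_2/x_1=-\rho^3<0$, as required. The critical value $h(m)$ satisfies
\[
h(m)=\frac{\rho^2(1+\rho)}{1-\rho},\qquad
h''(m)=\frac{3-\rho}{2\rho(1-\rho)^3},\qquad
h'''(m)=\frac{3(\rho^2-4\rho+1)}{4\rho^3(1-\rho)^4},
\]
the derivatives being taken in $m$. Let $m_0$ correspond to $\rho=2-\sqrt3$, so that $h'''(m_0)=0$, and let $r_0=r(m_0)$. Choose $Q$ so that $Q(1,m)$ is the quadratic Taylor polynomial of $h$ at $m_0$. Then
\[
G''(0)=O\big(|r-r(m)|^2+|m-m_0|^4+|\eta|\big).
\]
The constant $C_0$ affects neither the choice of ellipse nor $G''(0)$. We choose it so that $G'''(0)=0$ at $(m_0,r_0,0)$.

Let $F$ be the set of centers with
\[
|m-m_0|\le\ep,\qquad|r-r(m)|\le\ep^2,\qquad|\eta|\le\ep^4 .
\]
Then $|F|\approx\ep^7$, and on $F$ we have $G''(0)=O(\ep^4)$ and $G'''(0)=O(\ep)$. For $|s|\le\ep^3$ it follows that $G(s)=O(\ep^{10})$ and $y_2(s)-m_0s=O(\ep^4)$. So each of these ellipses has an arc of length $\approx\ep^3$ in the set
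\[
Y=\{(y,\zeta):\ |y_1|\le\ep^3,\ |y_2-m_0y_1|\le C\ep^4,\ |\zeta-\Phi(y)|\le C\ep^{10}\},\qquad |Y|\approx\ep^{17}.
\]
Thus $\cM1_Y\gtrsim\ep^3$ on $F$. If $\cM$ is bounded on $L^p(\bH^1)$, then $\ep^{3p+7}\lesssim\ep^{17}$ for all small $\ep$, and so $p\ge10/3$. \qed

\begin{remark}
With $\delta=\ep^{10}$, the same example shows that Theorem \ref{t:one}(1) is false for $p<10/3$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BGHS} D. Beltran, S. Guo, J. Hickman and A. Seeger, \emph{The circular maximal operator on Heisenberg radial functions}, arXiv:1912.11718.

\bibitem{BGHS2} D. Beltran, S. Guo, J. Hickman and A. Seeger, \emph{Sobolev improving for averages over curves in $\bR^4$}, Adv. Math. 393 (2021).

\bibitem{Bo} J. Bourgain, \emph{Averages in the plane over convex curves and maximal operators}, J. Analyse Math. 47 (1986), 69--85.

\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $\ell^2$ decoupling conjecture}, Ann. of Math. 182 (2015), 351--389.

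\bibitem{BDG} J. Bourgain, C. Demeter and L. Guth, \emph{Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three}, Ann. of Math. 184 (2016), 633--682.

\bibitem{CCG} A. Chang, M. Chen, S. Guo, M. Shen, T. Yang and J. Zahl, \emph{On planar Nikodym-type sets}, arXiv:2609.39217.

\bibitem{Ch} M. Christ, \emph{The strong maximal function on a nilpotent group}, Trans. Amer. Math. Soc. 331 (1992), 1--13.

\bibitem{Er} M. B. Erdo\u{g}an, \emph{Mapping properties of the elliptic maximal function}, Rev. Mat. Iberoam. 19 (2003).

\bibitem{HZ} J. Hickman and J. Zahl, \emph{Improved $L^p$ bounds for the strong spherical maximal operator}, preprint, 2025.

\bibitem{KO} J. Kim and J. Oh, \emph{Lacunary elliptic maximal operator on the Heisenberg group}, preprint, 2025.

\bibitem{LLO} J. Lee, S. Lee and S. Oh, \emph{The elliptic maximal function}, J. Funct. Anal. 288 (2025).

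\bibitem{LLO2} J. Lee, S. Lee and S. Oh, \emph{$L^p$ bounds on the strong spherical maximal functions}, preprint, 2023.

\bibitem{LSWW} W. Li, M. Song, H. Wang and H. Wang, \emph{The circular maximal operator on the first Heisenberg group}, arXiv:2612.20391.

\bibitem{MS} D. M\"uller and A. Seeger, \emph{Singular spherical maximal operators on a class of two step nilpotent Lie groups}, Israel J. Math. 141 (2004).

\bibitem{NaT} E. K. Narayanan and S. Thangavelu, \emph{An optimal theorem for the spherical maximal operator on the Heisenberg group}, Israel J. Math. 144 (2004).

\bibitem{NeT} A. Nevo and S. Thangavelu, \emph{Pointwise ergodic theorems for radial averages on the Heisenberg group}, Adv. Math. 127 (1997).

\bibitem{PS} M. Pramanik and A. Seeger, \emph{$L^p$ regularity of averages over curves and bounds for associated maximal operators}, Amer. J. Math. 129 (2007).

\bibitem{PYZ} M. Pramanik, T. Yang and J. Zahl, \emph{A Furstenberg-type problem for circles, and a Kaufman-type restricted projection theorem in $\bR^3$}, preprint, 2022.

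\bibitem{RS} F. Ricci and E. M. Stein, \emph{Multiparameter singular integrals and maximal functions}, Ann. Inst. Fourier 42 (1992).

\bibitem{St} E. M. Stein, \emph{Maximal functions. I. Spherical means}, Proc. Nat. Acad. Sci. U.S.A. 73 (1976).

\bibitem{SW} E. M. Stein and S. Wainger, \emph{Oscillatory integrals related to Carleson's theorem}, Math. Res. Lett. 8 (2001).

\end{thebibliography}

\end{document}
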